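# The Nash Region of the Decentralized Multiple-Antenna Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\eta$-Nash equilibrium ($\eta$-NE) region of the two-user Gaussian interference channel with arbitrary channel matrices is determined to within a gap that does not depend on these matrices. The result holds for every $\eta>0$ and places no restriction on the codes that the links may use. It covers multiple-antenna and frequency-selective channels, and it extends to any number of links arranged in a ring. The approximation is an explicit polytope, which is exact for the linear deterministic model. With $M$ transmit dimensions per link, the main findings are: $(i)$ Under a total power constraint, some $\eta$-NE achieves the sum-capacity to within $O(M+M\log^+(M/\eta))$ bits per link. $(ii)$ The logarithmic term cannot be removed: as $\eta$ vanishes, the best two-user equilibrium is guaranteed half of the sum-capacity and no larger fraction. $(iii)$ Under a covariance constraint, the region is determined to within $M/2+\eta$ bits.

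**Index Terms.** Interference channels, Nash equilibrium, MIMO, parallel channels, water-filling.

## I. Introduction

When the links of an interference channel (IC) are designed jointly, its limits are well understood in the two-user case. The Han–Kobayashi scheme [1] achieves the capacity region to within a constant gap, both with single antennas [2] and with multiple antennas [3], [4]. Results of the same kind are known for single-antenna links arranged in a ring [5].

When each link maximizes its own rate, the relevant operating points are the equilibria. For multiple-antenna (MIMO) and frequency-selective channels, they have been studied mainly through the water-filling game [6]–[8]. In that game a link chooses only its input covariance, its codebook is Gaussian, and its receiver treats interference as noise. These restrictions leave open what selfish links can achieve when they also choose their codes.

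Berry and Tse [9] formulated the unrestricted game. They found its equilibrium region exactly for the two-user linear deterministic IC with shift matrices, and to within one bit for the scalar Gaussian IC. Perlaza, Tandon, Poor and Han [10] treated these two channels with output feedback. Noisy feedback is considered in [11], and some deterministic networks with more users in [12]. All these results concern scalar links. To the best of the author's knowledge, no approximation of the region is available for MIMO or parallel channels, and it is not known whether these channels have efficient equilibria.

This paper answers both questions with the central device of [10], which originates in [9]. A transmitter adds to its common codeword a random index known to its own receiver. The index carries no information, but it occupies the other receiver. The rate of the other link, after any deviation, is then at most the total information its receiver can collect minus the entropy of this interference [10, Lemmas 7 and 14].

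Two obstacles arise with matrices. First, the scalar converse singles out signal levels that are free of interference, and general matrices have no common ordering into levels. Second, full power is no longer a unique choice. A selfish transmitter withdraws power from directions that are useless to it, although these directions may be decisive for its neighbor.

The first obstacle is removed by comparing each code with a fictitious white input. The second is removed by running the randomized scheme on top of a water-filling equilibrium with a small power floor. The floor has a cost that is shown to be unavoidable. Two conclusions follow: $(i)$ for $\eta$ of order $M$, selfishness costs only a bounded number of bits per dimension at the best equilibrium; and $(ii)$ as $\eta$ vanishes, it can cost half of the sum-capacity, which does not happen with single antennas.

Sec. II defines the channel and the game. Sec. III solves the linear deterministic model and proves the lemmas common to both models. Sec. IV treats the Gaussian model, and Sec. V concludes.

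## II. Problem Formulation

### A. Channel Model

There are $K\geqslant2$ transmitter-receiver pairs, indexed modulo $K$. **Throughout the paper, $j$ denotes $i+1$.** At each channel use, receiver $i$ observes

$$Y_i=H_iX_i+G_jX_j+Z_i. \tag{1}$$

The inputs lie in $\mathbb R^M$, the outputs have any finite dimensions, and the noises are independent standard Gaussian vectors. The matrices are arbitrary, fixed and known to all. There is no feedback. For $K=2$, (1) is the general two-user MIMO IC. Parallel channels correspond to diagonal matrices, and complex channels are covered by doubling the dimensions.

A configuration of pair $i$ consists of a block length $n_i$, a number $B_i\geqslant0$ of uniform information bits per block, a random element $\Omega_i$, and an encoder that maps the bits and $\Omega_i$ to $n_i$ inputs. The realization of $\Omega_i$ is known only to transmitter $i$ and receiver $i$. Bits and random elements are independent across pairs and blocks.

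Let $\hat Q_i$ be the average of $\mathbb E[X_iX_i^{\sf T}]$ over a block. Transmit powers are absorbed into the matrices, and one of the following is imposed on all pairs:

$$\text{total power: }\operatorname{tr}\hat Q_i\leqslant M,\qquad\qquad\text{covariance: }\hat Q_i\preceq I.$$

Given all configurations, a *frame* consists of $N=\operatorname{lcm}(n_1,\dots,n_K)$ channel uses. Frames are i.i.d. Receiver $i$ knows all configurations and applies bitwise maximum a posteriori decoding to each frame. Its average bit error probability is $p_i$, with $p_i=0$ if $B_i=0$.

Logarithms are in base 2, $\log^+=\max(0,\log)$, and $h_b$ is the binary entropy function.

### B. Game Formulation

For $\epsilon\in(0,1/2)$, the $\epsilon$-game has the pairs as players and the configurations as actions. The utility of pair $i$ is $\pi_i=B_i/n_i$ if $p_i\leqslant\epsilon$, and $\pi_i=0$ otherwise. A profile of configurations is an $\eta$-NE if no pair can raise its utility by more than $\eta$ by changing its own configuration, including its block length.

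**Definition 1 ($\eta$-NE region).** A vector $R$ belongs to $\mathcal N_\eta$ if one can choose, for every sufficiently small $\epsilon$, an $\eta$-NE of the $\epsilon$-game such that the utility vectors tend to $R$ as $\epsilon\to0$.

The sum-capacity $C_\Sigma$ is the limit, as $\epsilon\to0$, of the supremum of $\sum_i\pi_i$ over all profiles.

**Definition 2 (Approximation).** A set $\mathcal A$ lies *within $\xi$* of a set $\mathcal B$ if every point of $\mathcal A$ differs from some point of $\mathcal B$ by at most $\xi$ in each coordinate.

## III. Linear Deterministic Interference Channel

In this model, the vectors and matrices in (1) are over the binary field, and there is neither noise nor a power constraint. Lemmas 1, 3, 4 and 5 below are stated and proved for both models.

### A. Preliminaries and Existing Results

For $K=2$ and shift matrices, the equilibrium region is the intersection of the capacity region with a rectangle [9, Theorem 1]. That result is not used below.

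Call an input *white* if it is uniform (deterministic model) or $\mathcal N(0,I)$ (Gaussian model). Let $S_i=G_iX_i+Z_i'$ be a copy of the interference caused by transmitter $i$, with fresh noise. All noise terms are zero in the deterministic model. With independent white inputs, define

$$C_i=I(X_i;Y_i|X_j),\qquad A_i=I(X_i,X_j;Y_i),\qquad T_i=I(X_i;S_i),$$
$$P_i=I(X_i;Y_i|X_j,S_i),\qquad J_i=I(X_i,X_j;Y_i|S_i).$$

The chain rule and the independence of the inputs give

$$A_i\leqslant C_i+T_j,\quad J_i\leqslant P_i+T_j,\quad A_i\leqslant J_i+T_i,\quad C_i\leqslant P_i+T_i, \tag{2}$$

as well as

$$J_i-P_i=I(X_j;Y_i|S_i)\geqslant I(X_j;Y_i)=A_i-C_i\geqslant0. \tag{3}$$

In the deterministic model, let the columns of $\Pi_i$ span $\ker G_i$. Then $C_i,A_i,T_i,P_i,J_i$ are the ranks of $H_i$, $[H_i\ G_j]$, $G_i$, $H_i\Pi_i$ and $[H_i\Pi_i\ G_j]$, respectively.

### B. Main Result

Define

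$$L_i=A_i-T_j,\qquad U_i=\min\{C_i,\ A_i-A_j+J_j\},$$

$$\mathcal R=\left\{R\in\mathbb R^K:\ L_i\leqslant R_i\leqslant U_i\ \text{ and }\ R_i+R_j\leqslant A_i+P_j\ \text{ for all } i\right\}. \tag{4}$$

By (2), $L_i\leqslant U_i$ and $L_j\leqslant C_j\leqslant P_j+T_j$. Hence $(L_1,\dots,L_K)\in\mathcal R$.

**Theorem 1.** *In the linear deterministic model, for every $\eta>0$, $\mathcal R\subseteq\mathcal N_\eta$ and $\mathcal N_\eta$ lies within $\eta$ of $\mathcal R$. Thus $\bigcap_{\eta>0}\mathcal N_\eta=\mathcal R$. Moreover, $\max_{R\in\mathcal R}\sum_iR_i=C_\Sigma$.*

It is useful to describe $\mathcal R$ through the variables $r_j=A_i-R_i$. Direct substitution shows that $R\in\mathcal R$ if and only if, for all $i$,

$$r_i\leqslant T_i,\qquad r_i+J_i\geqslant A_i,\qquad r_j+C_i\geqslant A_i,\qquad r_i+r_j+P_i\geqslant A_i. \tag{5}$$

In particular, $r_j\geqslant0$. The variable $r_i$ is the entropy that transmitter $i$ places at the receiver it disturbs. The last three conditions say that receiver $i$ is completely filled.

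### C. Example

Let $K=2$, and consider two tones of $n$ bits each. On tone $a$,

$$Y_{1,a}=X_{1,a}+X_{2,a},\qquad Y_{2,a}=X_{2,a}.$$

On tone $b$, the only link is $Y_{1,b}=X_{2,b}$. Taken separately, the tones have the regions $\{(0,n)\}$ and $\{(0,0)\}$. Taken together, they have

$$(C_1,A_1,T_1,P_1,J_1)=(n,2n,0,n,2n),\qquad (C_2,A_2,T_2,P_2,J_2)=(n,n,2n,0,0),$$

and therefore $\mathcal R=[0,n]\times\{n\}$.

The point $(0,n)$ arises when transmitter 2 fills tone $b$ with random bits. The point $(n,n)$ arises when it repeats $X_{2,a}$ on tone $b$, so that receiver 1 can cancel it. Pair 2 is indifferent between these two actions.

**Remark 1:** The equilibrium region of a parallel channel is not the sum of the regions of its tones. The analogous phenomenon for capacity is known [13].

### D. Proof of Theorem 1

#### 1) Non-equilibrium rates

Fix a profile, and let bold letters denote sequences over a frame. Let $\tilde{\mathbf X}_i$ be an independent i.i.d. white input. Let

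$$\mathbf E_j=H_i\tilde{\mathbf X}_i+G_j\mathbf X_j+\mathbf Z_i''$$

be what receiver $i$ would observe with this input and fresh noise. Define

$$y_i=\tfrac1NI(\mathbf X_i,\mathbf X_j;\mathbf Y_i),\qquad t_i=\tfrac1NI(\mathbf X_i;\mathbf S_i),\qquad e_j=\tfrac1NI(\mathbf X_j;\mathbf E_j).$$

Since blocks are i.i.d., $t_j$ depends only on the configuration of pair $j$.

**Lemma 1.** *Every profile satisfies*

$$(1-h_b(\epsilon))\,\pi_i\leqslant\tfrac1NI(\mathbf X_i;\mathbf Y_i)=y_i-t_j. \tag{6}$$

*Every $\eta$-NE also satisfies*

$$\pi_i\geqslant C_i+e_j-t_j-\eta. \tag{7}$$

*Proof:* The equality in (6) is the chain rule. The inequality is trivial if $\pi_i=0$. Otherwise, let $\mathbf W_i$ be the $N\pi_i$ bits in a frame. Fano's inequality, applied to each bit, and the concavity of $h_b$ give

$$(1-h_b(\epsilon))N\pi_i\leqslant I(\mathbf W_i;\mathbf Y_i|\boldsymbol\Omega_i)\leqslant I(\mathbf X_i;\mathbf Y_i).$$

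For (7), pair $i$ faces a channel that is memoryless from frame to frame. It may use a white random codebook over many frames, with the codebook as its $\Omega_i$. This achieves every rate below $\frac1NI(\tilde{\mathbf X}_i;\mathbf E_j)=C_i+e_j-t_j$. ∎

The converse rests on six bounds, written with slacks $\kappa,\kappa'\geqslant0$:

$$y_i\leqslant A_i+2\kappa, \tag{8a}$$
$$y_i\leqslant t_j+C_i+\kappa, \tag{8b}$$
$$y_i\leqslant t_i+J_i+2\kappa, \tag{8c}$$
$$y_i\leqslant t_i+t_j+P_i+\kappa, \tag{8d}$$
$$y_i\leqslant t_i+e_j+(J_i+C_i-A_i)+2\kappa+\kappa', \tag{8e}$$
$$C_i+e_j-t_j\geqslant L_i-\kappa. \tag{8f}$$

**Lemma 2.** *In the deterministic model, every profile satisfies (8) with $\kappa=\kappa'=0$.*

*Proof:* In both models, the chain rule and the independence of the inputs give

$$\begin{aligned}
Ny_i&\leqslant Nt_j+I(\mathbf X_i;\mathbf Y_i|\mathbf X_j),\\
Ny_i&\leqslant Nt_i+I(\mathbf X_i,\mathbf X_j;\mathbf Y_i|\mathbf S_i),\\
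Ny_i&\leqslant N(t_i+t_j)+I(\mathbf X_i;\mathbf Y_i|\mathbf X_j,\mathbf S_i),\\
Ny_i&\leqslant N(t_i+e_j)+I(\mathbf X_i,\mathbf X_j;\mathbf Y_i|\mathbf S_i,\mathbf E_j).
\end{aligned} \tag{9}$$

In the deterministic model, $Y_i$ lies in a space of dimension $A_i$, which gives (8a). Each information term in (9) is a conditional entropy of $\mathbf Y_i$. In the first three lines, the conditioning confines each $Y_i$ to a coset of dimension $C_i$, $J_i$ and $P_i$, respectively. This gives (8b)–(8d).

In the last line, $S_i$ confines $Y_i$ to a coset of $\mathcal V=\operatorname{im}(H_i\Pi_i)+\operatorname{im}G_j$, and $E_j$ confines it to a coset of $\operatorname{im}H_i$. Since $\dim(\mathcal V\cap\operatorname{im}H_i)=J_i+C_i-A_i$, (8e) follows. Finally,

$$t_j-e_j=\tfrac1NH(\mathbf S_j|\mathbf E_j)\leqslant\dim(\operatorname{im}G_j\cap\operatorname{im}H_i)=T_j+C_i-A_i,$$

which is (8f). ∎

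**Lemma 3.** *If every profile satisfies (8), then $\mathcal N_\eta$ lies within $\Delta=4\kappa+\kappa'+\eta$ of $\mathcal R$.*

*Proof:* Let $R\in\mathcal N_\eta$, and consider the equilibria of Definition 1. Their utilities are bounded, so (6) gives $R_i\leqslant y_i-t_j+o(1)$ as $\epsilon\to0$.

Combining (6) and (7) yields $y_i\geqslant C_i+e_j-\eta-o(1)$. Upon substitution into (8e), the term $e_j$ cancels and

$$t_i\geqslant A_i-J_i-2\kappa-\kappa'-\eta-o(1).$$

Apply this bound to pair $j$ and use (8a). This gives $R_i\leqslant A_i-A_j+J_j+\Delta$. By (8b), $R_i\leqslant C_i+\kappa$. Thus $R_i\leqslant U_i+\Delta$.

By (7) and (8f), $R_i\geqslant L_i-\kappa-\eta$. By (8a) for pair $i$ and (8d) for pair $j$, $R_i+R_j\leqslant A_i+P_j+3\kappa$.

Set $R_i'=\max\{L_i,R_i-\Delta\}$. Then $L_i\leqslant R'_i\leqslant U_i$, $|R'_i-R_i|\leqslant\Delta$, and $R_i'\leqslant R_i+\kappa+\eta$. If $R'_i=L_i$ and $R'_j=L_j$, the sum constraint in (4) holds. Otherwise,

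$$R'_i+R'_j\leqslant R_i+R_j+\kappa+\eta-\Delta\leqslant A_i+P_j.$$

Hence $R'\in\mathcal R$. ∎

#### 2) Sum-rate optimality

**Lemma 4.** *If every profile satisfies (8), then $C_\Sigma\leqslant\max_{R\in\mathcal R}\sum_iR_i+2K\kappa$.*

*Proof:* For $t\in\mathbb R_+^K$, let

$$\psi_i(t)=\min\{A_i,\ t_i+J_i,\ t_j+C_i,\ t_i+t_j+P_i\},\qquad F(t)=\sum_i\big(\psi_i(t)-t_i\big).$$

By (6) and (8a)–(8d), $C_\Sigma\leqslant\sup F+2K\kappa$. By (2), lowering a coordinate $t_i>T_i$ to $T_i$ changes none of the minima. So $F$ attains its supremum on $\prod_i[0,T_i]$. Among its maximizers there, choose one with the largest $\sum_it_i$.

Suppose that $\psi_i<A_i$ for some $i$. Write $a=t_i+J_i$, $b=t_j+C_i$ and $c=t_i+t_j+P_i$. By (3),

$$a+b\geqslant c+A_i>2\psi_i,$$

so at least one of $a,b$ exceeds $\psi_i$.

If $b>\psi_i$, every minimal term contains $t_i$. Also $t_i<T_i$, since otherwise (2) gives $a\geqslant A_i$ and $c\geqslant b$. A small increase of $t_i$ then raises $\psi_i$ by the same amount and lowers no other minimum. This contradicts the choice of $t$. If $a>\psi_i$, the same argument applies to $t_j$.

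Thus $\psi_i=A_i$ for all $i$, which means that $t$ satisfies (5). The vector $R_i=A_i-t_j$ lies in $\mathcal R$ and has sum $F(t)$. ∎

#### 3) Equilibrium rates

Let $X_i=X_{i,C}+X_{i,P}$, where all common and private parts are independent. In the Gaussian model they are zero-mean Gaussian, possibly degenerate. Fix numbers $\rho_i\geqslant0$ and define

$$t_i^*=\min\{\rho_i+I(X_i;S_i|X_{i,C}),\ I(X_i;S_i)\},$$

$$y_i^*=\min_{\mathcal S\subseteq\{i,j\}}\Big\{\sum_{l\in\mathcal S}\rho_l+I\big(X_i,X_j;Y_i\,\big|\,(X_{l,C})_{l\in\mathcal S}\big)\Big\}. \tag{10}$$

**Lemma 5 (Randomized Han–Kobayashi scheme).** *Let $0\leqslant R_i\leqslant(y_i^*-t_j^*)^+$ for all $i$, and let $\epsilon,\xi>0$. There is a profile in which, for all $i$,*

$$p_i\leqslant\epsilon,\qquad |B_i/n_i-R_i|\leqslant\xi,\qquad t_i\geqslant t_i^*-\xi.$$

*In the Gaussian model, in addition, $\hat Q_i$ is within $\xi$ of $\operatorname{Cov}(X_i)$ in operator norm.*

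The proof is in the Appendix. The bound on $t_i$ is the purpose of the randomization: the interference has a prescribed entropy, whatever the information rate.

Now let $R\in\mathcal R$, with $r$ as in (5). Take $X_{i,C}$ uniform on $\mathbb F_2^M$, $X_{i,P}$ uniform on $\ker G_i$, and $\rho_i=r_i$. Then $t_i^*=r_i$. The four terms in (10) are $A_i$, $r_i+J_i$, $r_j+C_i$ and $r_i+r_j+P_i$, so $y_i^*=A_i$ by (5).

Lemma 5, with $\xi=\epsilon$, gives profiles whose utilities tend to $R$. By (6) and (8a), any deviation of pair $i$ earns at most

$$\frac{A_i-r_j+\epsilon}{1-h_b(\epsilon)},$$

which tends to $R_i$. These profiles are therefore $\eta$-NEs for small $\epsilon$, and $\mathcal R\subseteq\mathcal N_\eta$. This also shows $\max_{\mathcal R}\sum_iR_i\leqslant C_\Sigma$. Lemmas 2–4 complete the proof of Theorem 1. ∎

## IV. Gaussian Interference Channel

### A. Preliminaries and Existing Results

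Define

$$k_i(Q,Q')=\tfrac12\log\det\big(I+H_iQH_i^{\sf T}+G_jQ'G_j^{\sf T}\big),\qquad\Sigma_i=(I+G_i^{\sf T}G_i)^{-1}.$$

Here $\Sigma_i$ is the covariance of a white $X_i$ given $S_i$. It is the usual choice of private covariance [3], [4]. The parameters of Sec. III-A become

$$C_i=k_i(I,0),\quad A_i=k_i(I,I),\quad T_j=k_i(0,I),\quad P_i=k_i(\Sigma_i,0),\quad J_i=k_i(\Sigma_i,I),$$

and $\mathcal R$ is again defined by (4).

For $\Gamma\succeq0$, $D\succeq I$ and any $B$,

$$\det(\Gamma+BDB^{\sf T})\leqslant\det D\cdot\det(\Gamma+BB^{\sf T}).$$

For invertible $\Gamma$ this follows from $\det(D^{-1}+B^{\sf T}\Gamma^{-1}B)\leqslant\det(I+B^{\sf T}\Gamma^{-1}B)$, and in general by continuity. It has two consequences for $\frac12\log\det(\Gamma+BQB^{\sf T})$, with $Q$ of size $M$:

- **(F1)** Replacing $Q=I$ by any $Q\succeq0$ with $\operatorname{tr}Q\leqslant M$ raises it by at most $M/2$. Indeed, $Q\preceq I+Q$ and $\det(I+Q)\leqslant2^M$.
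- **(F2)** Replacing $Q$ by $\theta Q$, with $0<\theta\leqslant1$, lowers it by at most $\frac M2\log\frac1\theta$.

The following existence theorem is also used.

**Lemma 6 (Rosen [14]).** *A game with finitely many players has a pure Nash equilibrium if its action sets are nonempty compact convex subsets of Euclidean spaces and each payoff is jointly continuous and concave in the player's own action.*

### B. Main Results

**Theorem 2.** *For all $K$, $M$, channel matrices and $\eta>0$, the following holds.*

*(a) Under the total power constraint, $\mathcal N_\eta$ lies within $\frac52M+\eta$ of $\mathcal R$, and $\mathcal R$ lies within $M\big(6+2\log^+\frac M\eta\big)$ of $\mathcal N_\eta$.*

*(b) Under the covariance constraint, $\mathcal N_\eta$ lies within $\frac M2+\eta$ of $\mathcal R$, and $\mathcal R$ lies within $\frac M2$ of $\mathcal N_\eta$.*

For $M=1$ the two constraints coincide. As $\eta\to0$, part (b) then has the accuracy of [9], namely half a bit per real dimension.

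**Corollary 1.** *Under the total power constraint, some $R\in\mathcal N_\eta$ satisfies*

$$\sum_iR_i\geqslant C_\Sigma-KM\Big(7+2\log^+\frac M\eta\Big).$$

*Under the covariance constraint, some $R\in\mathcal N_\eta$ satisfies $\sum_iR_i\geqslant C_\Sigma-KM/2$.*

The next theorem describes small $\eta$ under the total power constraint.

**Theorem 3.** *Let $K=2$ and impose the total power constraint.*

*(a) For every even $M$ and every $g\geqslant1$, there is a parallel channel with*

$$C_\Sigma\geqslant\tfrac M4\log\big[(1+2g^2)(1+g^2)\big]$$

*on which, for every $\eta>0$, every $R\in\mathcal N_\eta$ satisfies*

$$R_1+R_2\leqslant\tfrac M4\log\big[(1+4g^2)(1+12\eta g^2/M)\big].$$

*(b) For every channel and every $\eta>0$, some $R\in\mathcal N_\eta$ satisfies $R_1+R_2\geqslant C_\Sigma/2-\eta$.*

As $g\to\infty$, the difference between the bounds in (a) tends to $\frac M4\log\frac M{24\eta}$. Hence the order $M\log(M/\eta)$ in Theorem 2(a) and Corollary 1 is optimal. If instead $\eta\to0$ first and then $g\to\infty$, the ratio of these bounds tends to $1/2$. Hence the factor in (b) is optimal as well.

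### C. Proof of Theorem 2 and Corollary 1

#### 1) Non-equilibrium rates

**Lemma 7.** *Every profile satisfies (8) with $\kappa'=M/2$. One may take $\kappa=M/2$ under the total power constraint and $\kappa=0$ under the covariance constraint.*

*Proof:* Let $V$ and $V'$ be linear functions of $d$ of the actual inputs and of independent i.i.d. Gaussian vectors, formed one channel use at a time. Let $h_{\rm w}(V|V')$ be the conditional differential entropy when the inputs are white. The first step is to show

$$\tfrac1Nh(\mathbf V|\mathbf V')\leqslant h_{\rm w}(V|V')+d\kappa. \tag{11}$$

Let $\Lambda V'$ be the best linear predictor of $V$ for white inputs. Then $h(\mathbf V|\mathbf V')\leqslant h(\mathbf V-\Lambda\mathbf V')$. The inputs are independent, so the time-averaged covariance of $V-\Lambda V'$ is at most $\Gamma+\sum_lB_l\hat Q_lB_l^{\sf T}$, for fixed matrices $\Gamma$ and $B_l$. With all $\hat Q_l=I$, this is the covariance that defines $h_{\rm w}(V|V')$. Apply the Gaussian maximum entropy bound and the concavity of $\log\det$. Then use (F1) once per input, or monotonicity under the covariance constraint. This proves (11).

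Now $Ny_i$ and each information term in (9) equal an entropy of $\mathbf Y_i$, conditioned as indicated, minus $h(\mathbf Z_i)$. When $\mathbf X_j$ is given, $\mathbf Y_i$ may be replaced by $H_i\mathbf X_i+\mathbf Z_i$, and then $d=1$. Otherwise $d=2$. Thus (11) gives (8a)–(8d).

For (8e), it remains to evaluate the last term of (9) with white inputs:

$$I(X_i,X_j;Y_i|S_i,E_j)=J_i+I(X_j;E_j|Y_i,S_i)-(A_i-C_i).$$

The observations $(Y_i,S_i)$ and $E_j$ are conditionally independent given $X_j$. They add to the precision matrix of $X_j$ the terms

$$\Gamma_1=G_j^{\sf T}(I+H_i\Sigma_iH_i^{\sf T})^{-1}G_j\qquad\text{and}\qquad\Gamma_2=G_j^{\sf T}(I+H_iH_i^{\sf T})^{-1}G_j,$$

respectively. Since $\Sigma_i\preceq I$, it holds that $\Gamma_2\preceq\Gamma_1$. Therefore

$$I(X_j;E_j|Y_i,S_i)=\tfrac12\log\frac{\det(I+\Gamma_1+\Gamma_2)}{\det(I+\Gamma_1)}\leqslant\frac M2=\kappa'.$$

Finally, $N(C_i+e_j-t_j)=h(\tilde{\mathbf X}_i)-h(\tilde{\mathbf X}_i|\mathbf E_j)$, and this equals $NL_i$ when $X_j$ is i.i.d. white. Applying (11) with $V=\tilde X_i$, $V'=E_j$ and $d=1$ gives (8f). ∎

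Lemmas 3 and 7 prove the first assertion in both parts of Theorem 2.

#### 2) Equilibrium rates under the total power constraint

Suppose that pair $i$ deviates to a configuration with average second-moment matrix $\tilde Q$. By (6) and the maximum entropy bound, its utility $\tilde\pi_i$ satisfies

$$(1-h_b(\epsilon))\,\tilde\pi_i\leqslant\min\{k_i(\tilde Q,\hat Q_j)-t_j,\ k_i(\tilde Q,0)\}. \tag{12}$$

Let $\delta=\frac14\min\{1,\eta/M\}$ and $\lambda=\log\frac1\delta=2+\log^+\frac M\eta$. Consider the auxiliary game with payoffs $k_i(Q_i,Q_j)$ and common action set

$$\mathcal Q=\{Q:\ Q\succeq\delta I,\ \operatorname{tr}Q\leqslant(1-\delta)M\}.$$

By Lemma 6, it has an equilibrium $(Q_1,\dots,Q_K)$. If $\tilde Q\succeq0$ and $\operatorname{tr}\tilde Q\leqslant M$, then $(1-2\delta)\tilde Q+\delta I\in\mathcal Q$. By (F2),

$$k_i(\tilde Q,Q_j)\leqslant k_i(Q_i,Q_j)+\tfrac M2\log\tfrac1{1-2\delta}\leqslant k_i(Q_i,Q_j)+\tfrac\eta2. \tag{13}$$

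The last step uses $-\log(1-x)\leqslant2x$ on $[0,1/2]$.

Let $R\in\mathcal R$, with $r$ as in (5). In Lemma 5, choose

$$X_{i,P}\sim\mathcal N(0,\delta\Sigma_i),\qquad X_{i,C}\sim\mathcal N(0,Q_i-\delta\Sigma_i),\qquad\rho_i=r_i+M(1+\lambda).$$

This is possible because $\delta\Sigma_i\preceq\delta I\preceq Q_i$. By (F1) and (F2),

$$A_i-M\lambda\leqslant k_i(Q_i,Q_j)\leqslant A_i+M. \tag{14}$$

By (F2), the other three terms in (10) satisfy

$$\begin{aligned}
\rho_i+k_i(\delta\Sigma_i,Q_j)&\geqslant\rho_i+J_i-M\lambda,\\
\rho_j+k_i(Q_i,\delta\Sigma_j)&\geqslant\rho_j+C_i-M\lambda/2,\\
\rho_i+\rho_j+k_i(\delta\Sigma_i,\delta\Sigma_j)&\geqslant\rho_i+\rho_j+P_i-M\lambda/2.
\end{aligned}$$

By (5), each right-hand side is at least $A_i+M$. Hence $y_i^*=k_i(Q_i,Q_j)$. Define

$$R_i^\circ=k_i(Q_i,Q_j)-t_j^*,\qquad\text{where}\quad t_j^*=\min\{\rho_j+k_i(0,\delta\Sigma_j),\ k_i(0,Q_j)\}.$$

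Note that $R_i^\circ\geqslant0$.

Apply Lemma 5 to $R^\circ$ with $\xi=\min\{\epsilon,\delta\}$. The resulting configurations meet the power constraint, and their utilities tend to $R^\circ$. By (12), (13) and the uniform continuity of $k_i$ on compact sets, every deviation of pair $i$ earns at most $R_i^\circ+\eta/2+o(1)$. Therefore $R^\circ\in\mathcal N_\eta$.

It remains to compare $R^\circ$ with $R$. Since $G_j\Sigma_jG_j^{\sf T}\preceq I$ and this matrix has rank at most $M$,

$$0\leqslant k_i(0,\delta\Sigma_j)\leqslant k_i(0,\Sigma_j)\leqslant M/2. \tag{15}$$

Moreover, $k_i(0,Q_j)\geqslant T_j-M\lambda/2\geqslant r_j-M\lambda/2$. Hence

$$r_j-M\lambda/2\leqslant t_j^*\leqslant r_j+M(\tfrac32+\lambda).$$

Together with (14) and $R_i=A_i-r_j$, this gives

$$|R_i^\circ-R_i|\leqslant M(\tfrac32+2\lambda)\leqslant M\Big(6+2\log^+\frac M\eta\Big).$$

Part (a) is proved.

#### 3) Equilibrium rates under the covariance constraint

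Let $R\in\mathcal R$ and $\theta=1-\epsilon$. Choose

$$X_{i,P}\sim\mathcal N(0,\theta\Sigma_i),\qquad X_{i,C}\sim\mathcal N(0,\theta(I-\Sigma_i)),\qquad\rho_i=r_i.$$

As $\epsilon\to0$, (5) gives $y_i^*\to A_i$. Also, $t_j^*$ tends to

$$\bar t_j=\min\{r_j+k_i(0,\Sigma_j),\ T_j\},$$

which lies in $[r_j,r_j+M/2]$ by (15).

Apply Lemma 5 with rates $(y_i^*-t_j^*)^+$ and $\xi=\epsilon$. The covariance constraint holds, and the utilities tend to $A_i-\bar t_j$. By (12), every deviation earns at most $A_i-\bar t_j+o(1)$. Thus $(A_i-\bar t_j)_i\in\mathcal N_\eta$ for every $\eta>0$, and this point is within $M/2$ of $R$. Part (b) is proved.

Corollary 1 follows by applying Theorem 2 to a point of $\mathcal R$ with maximal sum and using Lemmas 4 and 7. ∎

**Remark 2:** The covariances $Q_i$ do not depend on the target $R$. All the equilibria just constructed have the same transmit spectra. They differ in the entropy of their common codewords, a quantity that the water-filling game does not model.

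### D. Proof of Theorem 3

#### 1) Proof of (a)

Take the Gaussian version of the example in Sec. III-C, with $m=M/2$ tones of each type:

$$H_1=H_2=g\operatorname{diag}(I_m,0),\qquad G_2=gI_M,\qquad G_1=0.$$

Transmitter 2 can send the same codeword on both types of tones, with unit power per tone. Receiver 1 decodes it from the tones of type $b$ and subtracts it, while transmitter 1 uses power 2 on each tone of type $a$. This gives the bound on $C_\Sigma$.

Now consider the equilibria that define a point $R\in\mathcal N_\eta$. Let $\beta$ be the average power of transmitter 2 per tone of type $b$. Pair 2 suffers no interference, so (6) and the deviation to Gaussian signaling on the tones of type $a$ give

$$\tfrac m2\log(1+2g^2)-\eta\leqslant\pi_2\leqslant\tfrac m2\log\big(1+g^2(2-\beta)\big)+o(1).$$

Since $g^2/(1+2g^2)\geqslant1/3$ and $-\log(1-x)\geqslant x$, it follows that $\beta\leqslant6\eta/m+o(1)$.

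The output $Y_2$ is a degraded version of $S_2$, so $R_2\leqslant t_2+o(1)$. Also $R_1\leqslant y_1-t_2+o(1)$. Hence

$$R_1+R_2\leqslant y_1+o(1)\leqslant\tfrac m2\log(1+4g^2)+\tfrac m2\log(1+\beta g^2)+o(1),$$

which proves (a).

#### 2) Proof of (b)

Let $C_i^*=\max\{k_i(Q,0):Q\succeq0,\ \operatorname{tr}Q\leqslant M\}$. Then $C_\Sigma\leqslant C_1^*+C_2^*$, and it may be assumed that $C_1^*\geqslant C_2^*$. Choose $\delta\in(0,1)$ with $\frac M2\log\frac1{1-\delta}\leqslant\eta/2$.

Consider an auxiliary game with three players. The first two choose $Q_1,Q_2\succeq0$ of trace at most $(1-\delta)M$, and the third chooses $\rho\in[0,C_2^*]$. Their payoffs are

$$\begin{aligned}
\phi_1&=\min\big\{k_1(Q_1,Q_2)-\min\{\rho,k_1(0,Q_2)\},\ k_1(Q_1,0)\big\},\\
\phi_2&=k_2(Q_2,Q_1)-k_2(0,Q_1),\\
\phi_3&=-(\rho-\phi_2)^2.
\end{aligned}$$

Lemma 6 provides an equilibrium. At this equilibrium, $\rho=\phi_2$ and $\phi_1\geqslant0$.

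In Lemma 5, let pair 1 use only a private part, with covariance $Q_1$ and $\rho_1=0$. Let pair 2 use only a common part, with covariance $Q_2$ and $\rho_2=\rho$. Then

$$y_1^*=\min\{k_1(Q_1,Q_2),\ \rho+k_1(Q_1,0)\},\qquad t_2^*=\min\{\rho,k_1(0,Q_2)\},$$
$$y_2^*=k_2(Q_2,Q_1),\qquad t_1^*=k_2(0,Q_1).$$

Thus $y_1^*-t_2^*\geqslant\phi_1$ and $y_2^*-t_1^*=\phi_2$. Lemma 5, with $\xi=\min\{\epsilon,\delta\}$, gives admissible profiles whose utilities tend to $(\phi_1,\phi_2)$.

If $\tilde Q$ is the second-moment matrix of a deviation, then $(1-\delta)\tilde Q$ is an action of the auxiliary game. By (12) and (F2), the deviation earns at most $\phi_i+\eta/2+o(1)$. So $(\phi_1,\phi_2)\in\mathcal N_\eta$.

Finally, every action $Q$ of the first player yields a payoff of at least $k_1(Q,0)-\rho$. Therefore

$$\phi_1+\phi_2\geqslant C_1^*-\eta/2\geqslant C_\Sigma/2-\eta.\qquad∎$$

## V. Conclusions

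A single polytope describes the equilibria of two-user and ring interference channels with arbitrary matrices. The description is exact for linear deterministic channels. For Gaussian channels, its error is independent of the channel gains. Randomized common codewords allow selfish links to approach the sum-capacity, at a cost of order $M\log(M/\eta)$ when $\eta$ is small and power can be moved between dimensions. This order is optimal.

Three questions are not settled here: $(i)$ the exact Gaussian region, and the best numerical constants in Theorem 2; $(ii)$ the shape of $\bigcap_{\eta>0}\mathcal N_\eta$ under the total power constraint, which Theorem 3 shows can be far from $\mathcal R$; and $(iii)$ MIMO networks in which a receiver hears several interferers.

## Appendix: Proof of Lemma 5

Write $v_i=I(X_i;S_i|X_{i,C})$, so that $I(X_i;S_i)=I(X_{i,C};S_i)+v_i$.

**Reduction.** If $\rho_i\geqslant I(X_{i,C};S_i)$, replace $(X_{i,C},X_{i,P},\rho_i)$ by $(0,X_i,0)$. This leaves $t_i^*$ unchanged. It lowers no minimum in (10), because the terms containing $\rho_i$ become copies of the terms that do not contain it. After this step, $t_i^*=\rho_i+v_i$ for every $i$, and either $\rho_i<I(X_{i,C};S_i)$ or the common part is zero and $\rho_i=0$.

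**Codebook generation.** All pairs use a block length $n$, and $B_i=\lfloor n(R_i-\xi/2)\rfloor^+$. Draw $\lceil2^{n\rho_i}\rceil$ common words $\mathbf c_i(a)$ with i.i.d. entries distributed as $X_{i,C}$. These words are fixed below and are part of the publicly known configuration.

**Encoding.** For each message $w$, the random element $\Omega_i$ specifies a uniform index $a_i(w)$ and a private word $\mathbf v_i(w)$ with i.i.d. entries distributed as $X_{i,P}$. All these choices are independent. Message $w$ is sent as

$$\mathbf c_i(a_i(w))+\mathbf v_i(w).$$

To anyone who does not know $\Omega_i$, this is a uniformly chosen common word plus independent i.i.d. noise.

**Decoding.** Only pairs with $B_i\geqslant1$ need to be considered. For $\mathcal S\subseteq\{i,j\}$, define the information density

$$\imath_{\mathcal S}=\log\frac{p(y_i\,|\,x_{i,C},x_{i,P},x_{j,C})}{p(y_i\,|\,(x_{l,C})_{l\in\mathcal S})}.$$

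Its mean is $I_{\mathcal S}=I(X_i,X_j;Y_i|(X_{l,C})_{l\in\mathcal S})-v_j$.

Receiver $i$ accepts a pair $(w,b)$ if, for all four sets $\mathcal S$, the sum of $\imath_{\mathcal S}$ along $(\mathbf c_i(a_i(w)),\mathbf v_i(w),\mathbf c_j(b),\mathbf Y_i)$ is at least $n(I_{\mathcal S}-\xi/4)$. It outputs the message of any accepted pair. Bitwise maximum a posteriori decoding can only do better.

**Probability of error analysis.** Average over the common words. The true pair is accepted with probability tending to one, by the law of large numbers.

A pair $(w',b')$ with a wrong message has *type* $\mathcal S$ if $\mathcal S$ records which of the indices $a_i(w')$ and $b'$ coincide with the transmitted ones. Its remaining words are independent of the output and of the shared words. By a change of measure, it is accepted with probability at most $2^{-n(I_{\mathcal S}-\xi/4)}$.

The expected number of pairs of type $\mathcal S$ is at most

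$$2\cdot2^{\,n\left(R_i-\xi/2-\rho_i\mathbb 1\{i\in\mathcal S\}+\rho_j\mathbb 1\{j\notin\mathcal S\}\right)}.$$

The hypothesis $R_i\leqslant y_i^*-\rho_j-v_j$ and (10) give

$$R_i-\rho_i\mathbb 1\{i\in\mathcal S\}+\rho_j\mathbb 1\{j\notin\mathcal S\}\leqslant I_{\mathcal S}.$$

Each type therefore contributes at most $2\cdot2^{-n\xi/4}$ to the error probability.

**Selection of the codebooks.** If the common part of pair $i$ is nonzero, then $\rho_i<I(X_{i,C};S_i)$. By point-to-point random coding, its transmitted index can be decoded from $\mathbf S_i$ with vanishing average error probability. In the Gaussian model, the second-moment matrix of the common codebook, averaged over words and time, tends in probability to $\operatorname{Cov}(X_{i,C})$.

By Markov's inequality and the union bound, there is a sequence of fixed codebooks along which all these error probabilities vanish and all these matrices converge. For such codebooks, Fano's inequality gives

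$$nt_i=I(\mathbf X_{i,C};\mathbf S_i)+I(\mathbf X_i;\mathbf S_i|\mathbf X_{i,C})\geqslant n\rho_i-o(n)+nv_i=nt_i^*-o(n).$$

Taking $n$ large enough proves all the assertions. ∎

## References

[1] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

[2] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[3] E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," in *Proc. IEEE ISIT*, 2007.

[4] S. Karmakar and M. K. Varanasi, "The capacity region of the MIMO interference channel and its reciprocity to within a constant gap," *IEEE Trans. Inf. Theory*, 2013.

[5] L. Zhou and W. Yu, "On the capacity of the $K$-user cyclic Gaussian interference channel," *IEEE Trans. Inf. Theory*, 2013.

[6] W. Yu, G. Ginis, and J. M. Cioffi, "Distributed multiuser power control for digital subscriber lines," *IEEE J. Sel. Areas Commun.*, 2002.

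[7] G. Scutari, D. P. Palomar, and S. Barbarossa, "The MIMO iterative waterfilling algorithm," *IEEE Trans. Signal Process.*, 2009.

[8] L. Rose, S. M. Perlaza, and M. Debbah, "On the Nash equilibria in decentralized parallel interference channels," arXiv:1106.2650, 2011.

[9] R. A. Berry and D. N. C. Tse, "Shannon meets Nash on the interference channel," *IEEE Trans. Inf. Theory*, 2011; arXiv:1007.1756.

[10] S. M. Perlaza, R. Tandon, H. V. Poor, and Z. Han, "Perfect output feedback in the two-user decentralized interference channel," *IEEE Trans. Inf. Theory*, 2015; arXiv:1306.2878.

[11] V. Quintero, S. M. Perlaza, J.-M. Gorce, and H. V. Poor, "Nash region of the linear deterministic interference channel with noisy output feedback," arXiv:1705.04051, 2017.

[12] S. Saha and R. A. Berry, "On information theoretic games for interference networks," in *Proc. Asilomar Conf. Signals, Systems and Computers*, 2010.

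[13] L. Sankar, X. Shang, E. Erkip, and H. V. Poor, "Ergodic fading interference channels: Sum-capacity and separability," *IEEE Trans. Inf. Theory*, 2011.

[14] J. B. Rosen, "Existence and uniqueness of equilibrium points for concave $n$-person games," *Econometrica*, 1965.
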